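# The intersection morphism in string topology: sharp growth bounds and structure modulo nilpotents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Félix, Thomas and Vigué-Poirrier showed that the intersection morphism of a simply connected closed manifold has nilpotent kernel and central image. They also showed that in characteristic zero the image grows polynomially. We prove polynomial growth over every field and find the optimal exponent, which drops by two for non-elliptic manifolds. In characteristic $p$ we show that loop homology is F-isomorphic to a polynomial algebra, and hence is finitely generated modulo nilpotents. Over $\mathbb Q$ this finite generation can fail. We also bound the nilpotency of the kernel and the Krull dimension of loop homology for arbitrary fundamental groups.

## 1. Introduction

Let $M$ be a closed, connected, oriented smooth manifold of dimension $d\ge1$, and let $k$ be a commutative ring. Put
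$$\mathbb H=H_{*+d}(LM;k),\qquad G=H_*(\Omega M;k).$$
The loop product makes $\mathbb H$ a graded commutative algebra. Intersection with the fibre $\Omega M\subset LM$ gives an algebra map $I:\mathbb H\to G$ [CS, CJ].

Let $Z$ be the graded centre of $G$, and let $\mathbb H_{\rm red}$ be the quotient of $\mathbb H$ by its ideal of nilpotent elements. For a graded vector space $V$ put $s_V(n)=\sum_{i\le n}\dim V_i$. When $k$ is a field, a simply connected $M$ is called *$k$-elliptic* if $s_G$ is bounded by a polynomial.

Let $B_n\to M$ be the Ganea maps. Thus $B_0$ is a point, and $B_{n+1}$ is obtained from $B_n$ by attaching the cone on the homotopy fibre of $B_n\to M$. Define
$$e=e_k(M)=\min\{n:\ [M]\text{ lies in the image of }H_d(B_n;k)\}.$$
Over a field this is Toomer's invariant. It lies between the cup length and $\operatorname{cat}M$, so $e\le d/2$ if $M$ is simply connected [To, CLOT].

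### Previous results

In the first four items, $M$ is simply connected and $k$ is a field.

* Félix, Thomas and Vigué-Poirrier [FTV, Theorems A and B] proved that $(\ker I)^{\lfloor d/2\rfloor+1}=0$ and $\operatorname{Im}I\subset Z$. In characteristic zero they proved $(\ker I)^{\operatorname{cat}M+1}=0$ and $s_{\operatorname{Im}I}(n)=O(n^{\operatorname{cat}M})$. Rational category can be used in these two bounds.
* In characteristic zero, the theorem on the radical of the homotopy Lie algebra [FHJLT] lowers this exponent by one when $M$ is not elliptic.
* Briggs and Gélinas [BG] identified $\operatorname{Im}I$ with the $A_\infty$-centre of $G$.
* Jones and McCleary [JM] showed that over $\mathbb F_p$ a suitable $p^j$-th power of each central element lies in $\operatorname{Im}I$. For *elliptic* $M$ they showed that $\mathbb H$ is a finite module over a polynomial algebra.
* For general $M$, Hanlon, Hicks and Lazarev [HHL] bounded the Rouquier and diagonal dimensions of $C_*(\Omega M)$ by $\operatorname{cat}M$. This is the categorical counterpart of a nilpotency bound by $\operatorname{cat}M$.

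### Results

**Theorem 1.** *Let $\pi_1M$ be arbitrary.*

(a) *For every commutative ring $k$, we have $(\ker I)^{e+1}=0$ and $\operatorname{Im}I\subset Z$.*

(b) *For every field $k$, the Gelfand–Kirillov dimension of $Z$ is at most $e$. Hence $\mathbb H_{\rm red}$ has Krull dimension at most $e$.*

**Theorem 2.** *Let $M$ be simply connected and let $k$ be any field. Then $s_Z(n)=O(n^e)$. If $M$ is not $k$-elliptic, then $e\ge2$ and*
$$s_{\operatorname{Im}I}(n)\le s_Z(n)=O(n^{e-2}).$$
*Both exponents are attained by $\operatorname{Im}I$, for every field and every possible value of $e$.*

**Theorem 3.** *Let $M$ be simply connected and let $k$ be a field of characteristic $p>0$. There are a polynomial subalgebra $S=k[y_1,\dots,y_r]\subset\mathbb H$, on homogeneous generators of positive degree, and a power $q$ of $p$, such that:*

(a) *$r\le e$, and $r\le e-2$ if $M$ is not $k$-elliptic;*

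(b) *$I$ is injective on $S$, and $Z$ is a finite $I(S)$-module;*

(c) *$a^q\in S$ for every $a\in\mathbb H$.*

*Consequently $Z$ and $\operatorname{Im}I$ are finitely generated algebras, and $s_{\operatorname{Im}I}(n)\asymp s_Z(n)\asymp n^r$. The algebra $\mathbb H_{\rm red}$ is a finitely generated domain whose spectrum is homeomorphic to $\mathbb A^r_k$.*

**Theorem 4.** *There is a 2-connected, rationally elliptic closed manifold of dimension $90$ for which, over $\mathbb Q$, the algebra $\mathbb H_{\rm red}\cong\operatorname{Im}I$ is not finitely generated.*

Theorem 1(a) refines the known nilpotency bounds. The main new results are Theorems 2 and 3, together with Theorems 1(b) and 4. To my knowledge, even polynomial growth of $\operatorname{Im}I$ was not known in general in characteristic $p$, and the exponent $e-2$ is new in characteristic zero as well.

**Conventions.** Koszul signs are suppressed in Hopf algebra formulas, and "central" and "commutative" have their graded meanings. The augmentation ideal of $H$ is $H^+$. All the statements over fields are preserved by field extension. So **from §3 on, $k$ is $\mathbb Q$ or $\mathbb F_p$.**

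## 2. Proof of Theorem 1(a)

For a space $f:X\to M$ over $M$, put
$$L_X=\{(x,\gamma)\in X\times LM: f(x)=\gamma(0)\}.$$
Choose a Riemannian metric. For small $\epsilon$, choose diffeomorphisms $h_v$ of $M$ depending continuously on $v\in TM$, $|v|<\epsilon$, such that $h_0=\mathrm{id}$ and $h_v(m)=\exp_m v$ for $v\in T_mM$. For example, use cut-off translations in normal coordinates.

The map $(x,\gamma,v)\mapsto(x,h_v\circ\gamma)$ identifies the open $\epsilon$-disc bundle of the pullback of $TM$ to $L_X$ with a neighbourhood of $L_X$ in $X\times LM$. Excision and the Thom isomorphism give
$$\rho:H_*(X\times LM)\to H_{*-d}(L_X).$$
This comes from a zigzag of chain maps natural in $X$ over $M$, so it extends naturally to pairs. If $f$ is constant at the base point, then $L_X=X\times\Omega M$ and
$$\rho(\xi\times a)=\pm\,\xi\times I(a).\tag{1}$$

For $Y$ over $M$, the space $L_Y$ is again over $M$, and concatenation gives $\mu:L_{L_Y}\to L_Y$. For $Y'\subset Y$, $\xi\in H_*(L_Y,L_{Y'})$ and $a\in\mathbb H$, set
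$$\xi\cdot a=\mu_*\rho(\xi\times a).$$
This operation is natural in the pair $(Y,Y')$ over $M$. For $(M,\emptyset)$ it is the loop product, up to sign.

**Claim.** If $Y\to M$ is null-homotopic and $I(a)=0$, then $\xi\cdot a=0$.

For the constant map this follows from (1). In general, regard $Y\times[0,1]$ as a space over $M$ by a null-homotopy. Since $LM\to M$ is a fibration, both end inclusions induce isomorphisms on the homology groups in question. The claim follows by naturality.

Write $B_n=B_{n-1}\cup C\Phi$, where $\Phi$ is the homotopy fibre. Homotopy lifting and excision give
$$H_*(L_{C\Phi},L_\Phi)\cong H_*(L_{B_n},L_{B_{n-1}}).$$
By the claim, $\ker I$ acts as zero on these groups, and also on $H_*(L_{B_0})$. Thus each element of $\ker I$ maps $H_*(L_{B_n})$ into the image of $H_*(L_{B_{n-1}})$. It follows that any $e+1$ elements of $\ker I$, applied in succession, annihilate $H_*(L_{B_e})$.

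The unit of $\mathbb H$ is the image of $[M]$ under the inclusion of constant loops. By the definition of $e$, it comes from $H_d(L_{B_e})$. Hence $(\ker I)^{e+1}=0$.

For centrality, take $X=\Omega M\times[0,1]$ and $f(\omega,t)=\omega(t)$. Define $\nu:L_X\to\Omega M$ by inserting $\gamma$ into $\omega$ at time $t$. Evaluate $\nu_*\rho(\xi\times a)$, for $\xi\in H_*(X)=G$, at the two ends of the interval. By (1), this gives $\xi I(a)=(-1)^{|\xi||a|}I(a)\xi$. ∎

The constant loops embed $H^{>0}(M)$ multiplicatively in $\ker I$. So the bound is exact whenever the cup length equals $e$.

## 3. Depth and the fundamental class

For an augmented graded algebra $H$, put
$$\operatorname{depth}H=\inf\{i:\operatorname{Ext}^i_H(k,H)\ne0\}.$$
Here Ext is graded Ext of left modules, so $\operatorname{Ext}^i_H(k,H)$ is a right $H$-module. An element of a module is *invariant* if $H^+$ annihilates it.

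The next proposition refines the depth theorem of [FHLT]. The use of Poincaré duality to produce a retraction comes from [FHL].

**Proposition 3.1.** *For any $\pi_1M$, we have $\operatorname{depth}G\le e$. If equality holds, then $\operatorname{Ext}^e_G(k,G)$ contains a nonzero invariant element.*

*Proof.* Let $R=C_*(\Omega M;k)$, using Moore loops. Let $F\to k$ be the normalized bar resolution over $R$, and let $F_n$ be its part of bar length at most $n$. We use two standard facts.

* We have $\operatorname{Tor}^R(k,k)=H_*(M)$, and the image of $\operatorname{Tor}^R(k,F_n)$ is the image of $H_*(B_n)$. This is the agreement of the Milnor–Moore and Ganea filtrations [To, CLOT].
* For every dg $R$-module $X$, the map $\operatorname{Ext}_R(k,X)\to\operatorname{Tor}^R(k,X)$ given by $\varphi\mapsto\varphi_*[M]$ is an isomorphism. This is Poincaré duality with derived local coefficients [Ma, §2], which goes back to Klein and to Dwyer–Greenlees–Iyengar.

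A lift of $[M]$ to $\operatorname{Tor}^R(k,F_e)$ therefore gives a section of $F_e\to k$ in the derived category. Hence
$$\operatorname{Ext}_R(k,R)\longrightarrow H\operatorname{Hom}_R(F_e,R)$$
is an injection of right $G$-modules. By duality and naturality, its source is a shift of the trivial module $\operatorname{Tor}^R(k,R)=k$.

Let $(C^*,\delta)$ be the bar cochain complex computing $\operatorname{Ext}^*_G(k,G)$. Bar length gives a finite filtration of $\operatorname{Hom}_R(F_e,R)$, whose first page is $C^0\to\cdots\to C^e$.

Suppose that $\operatorname{Ext}^i_G(k,G)=0$ for all $i<e$. Then
$$H\operatorname{Hom}_R(F_e,R)\cong C^e/\delta C^{e-1}$$
as right $G$-modules. So this quotient contains a nonzero invariant element $\omega$.

Every value $x$ of the cochain $\delta\omega$ satisfies $xG^+=0$. Since $e\ge1$, our assumption includes $\operatorname{Hom}_G(k,G)=0$. Applying the antipode shows that $x=0$. Thus $\delta\omega=0$, and $\omega\in\operatorname{Ext}^e_G(k,G)$. This proves both assertions. ∎

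## 4. The locally finite part of a Hopf algebra

Hopf algebras are nonnegatively graded and, apart from duals, cocommutative. The adjoint action is $\operatorname{ad}(h)x=\sum h'x\chi(h'')$, where $\chi$ is the antipode. Its invariants form the centre. A Hopf subalgebra is *normal* if it is stable under this action.

We use the following facts about a connected Hopf algebra $H$ [MM].

* $H$ is free on both sides over any Hopf subalgebra $K$. A homogeneous basis of $H/HK^+$ lifts to a right $K$-basis.
* Normal Hopf subalgebras $K$ correspond to quotient Hopf algebras $\pi:H\to H/\!/K=H/HK^+$. Here $HK^+=K^+H$, and $K$ is the Hopf kernel $\{x:(1\otimes\pi)\Delta x=x\otimes1\}$.
* If $\dim H<\infty$, then $H$ is self-injective. Its left and right socles both equal its top-degree part, which has dimension one.
* Over $\mathbb Q$, $H$ is the enveloping algebra of its primitives. Over $\mathbb F_p$, a finitely generated commutative $H$ is, as an algebra, the tensor product of a polynomial algebra and a finite-dimensional algebra (Borel).

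For a surjection $H\to\bar H$ of augmented algebras there is a change-of-rings spectral sequence
$$\operatorname{Ext}^i_{\bar H}\bigl(k,\operatorname{Ext}^j_H(\bar H,X)\bigr)\Longrightarrow\operatorname{Ext}^{i+j}_H(k,X).\tag{2}$$
If $\bar H=H/\!/K$ and $H$ is $K$-free, the inner term is $\operatorname{Ext}^j_K(k,X)$.

For an $H$-module $V$, put $V_{\rm fin}=\{v:\dim Hv<\infty\}$. Let $N(H)$ be $H_{\rm fin}$ for the adjoint action. It contains the centre of $H$. Part (a) below is the graded version of a result in [KLNY].

**Lemma 4.1.** (a) *$N(H)$ is a normal Hopf subalgebra. Each finite subset of $N(H)$ lies in a finite-dimensional $\operatorname{ad}$-stable graded subcoalgebra.*

(b) *Let $H$ be connected and let $K$ be a Hopf subalgebra. If $H/HK^+$ has a nonzero invariant element, then it is finite-dimensional.*

*Proof.* We first show that $(V\otimes W)_{\rm fin}=V_{\rm fin}\otimes W_{\rm fin}$. The inclusion $\supset$ is clear. Let $U\subset V\otimes W$ be a finite-dimensional graded submodule, and let $V'$ be the smallest subspace with $U\subset V'\otimes W$. It is finite-dimensional. The identity
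$$h\otimes1=\sum(1\otimes\chi(h''))\,\Delta(h')$$
gives $(h\otimes1)U\subset V'\otimes W$, and hence $hV'\subset V'$. The other factor is treated symmetrically.

(a) By cocommutativity, the product, coproduct and antipode are $\operatorname{ad}$-linear. So $N(H)$ is a normal Hopf subalgebra. A finite subset lies in a finite-dimensional graded subcoalgebra $C\subset N(H)$. Then $\operatorname{ad}(H)C$ has the required properties.

(b) The module $V=H/HK^+$ is a connected coalgebra with $H$-linear coproduct. If $v\ne0$ is homogeneous and invariant, then $\Delta v\in V_{\rm fin}\otimes V_{\rm fin}$. Its component $\bar1\otimes v$ shows that $\bar1\in V_{\rm fin}$. Finally, $V=H\bar1$. ∎

**Lemma 4.2.** *Let $Q$ be connected and of finite type. Suppose that $Q$ has an infinite-dimensional normal Hopf subalgebra $E$ which is an increasing union of finite-dimensional Hopf subalgebras $E_n$. Then $\operatorname{Ext}^*_Q(k,Q)=0$.*

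*Proof.* The $E_n$-module $Q$ is free, hence injective. So $\operatorname{Ext}^*_{E_n}(k,Q)=\operatorname{Hom}_{E_n}(k,Q)$. This vanishes below the top degree of $E_n$, which tends to infinity with $n$.

Fix an internal degree. In that degree, the bar complex for $\operatorname{Ext}_E(k,Q)$ is the inverse limit of the bar complexes for the $E_n$. The tower is surjective and its terms are eventually acyclic. Hence $\operatorname{Ext}^*_E(k,Q)=0$. Now apply (2). ∎

Call $H$ *admissible* if it is connected and of finite type and, when $k=\mathbb F_p$, every positive-degree element of its graded dual $H^\vee$ is nilpotent. Quotient Hopf algebras of an admissible Hopf algebra are admissible.

**Lemma 4.3.** *Finitely generated connected Hopf algebras are admissible. If $M$ is simply connected, then $G$ is admissible.*

*Proof.* Only the nilpotence condition needs proof. Suppose that $H$ is generated in degrees less than $q=p^j$. The $q$-th powers form a Hopf subalgebra $B\subset H^\vee$ which vanishes in degrees strictly between $0$ and $q$. The surjection $H\to B^\vee$ kills all the generators, so $B=k$.

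For $G$ we use a well-known Steenrod algebra argument. The Eilenberg–Moore filtration of $H^*(\Omega M;\mathbb F_p)$ is exhaustive and consists of Steenrod submodules [Re, Sm]. Its $s$-th quotient is a shifted subquotient of $\widetilde H^*(M)^{\otimes s}$, so each stage is finite-dimensional.

Let $x$ have positive degree. If $p$ and $|x|$ are odd, then $x^2=0$. Otherwise all the powers $x^{p^j}$ are obtained from $x$ by Steenrod operations. They lie in one stage of the filtration, and so eventually vanish. ∎

Suppose $H$ is admissible over $\mathbb F_p$. The elements of degree at most $n$ generate a finite-dimensional Hopf subalgebra of $H^\vee$. Dualizing, we obtain a normal Hopf subalgebra $H(n)\subset H$ such that
$$\dim H/\!/H(n)<\infty,\qquad H\to H/\!/H(n)\ \text{is bijective in degrees}\le n.\tag{3}$$

Call a subalgebra of a connected $H$ *small* if it is generated by a finite-dimensional $\operatorname{ad}(H)$-stable graded subcoalgebra. Such a subalgebra is a normal Hopf subalgebra contained in $N(H)$.

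The next statement is a relative form of the structure theorem for elliptic Hopf algebras [FHT]. Admissibility is what makes $P$ central in all of $H$.

**Proposition 4.4.** *Let $K$ be small in an admissible $H$. There are an integer $r=r(K)\ge0$ and a normal Hopf subalgebra $P$ of $H$, contained in $K$, with the following properties.*

(i) *$K$ is Noetherian and $K/\!/P$ is finite-dimensional. The Hilbert series of $P$ is $u(t)/\prod_{i=1}^r(1-t^{d_i})$, where $u\neq0$ is a polynomial with nonnegative coefficients. In particular $s_K(n)\asymp n^r$.*

(ii) *For all $i$, up to a shift of internal degree, there is an isomorphism of right $H$-modules*
$$\operatorname{Ext}^i_H(k,H)\cong\operatorname{Ext}^{i-r}_{H/\!/P}(k,H/\!/P).$$

(iii) *If $k=\mathbb F_p$, then $P$ is a polynomial algebra on $r$ generators and is central in $H$.*

*Proof.* We first record two cases of (2). Let $x$ be central of positive degree in a connected algebra $H$, and put $\bar H=H/xH$.

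* If $x$ is not a zero divisor, then $\operatorname{Ext}^*_H(\bar H,H)$ is a shifted copy of $\bar H$ in cohomological degree $1$. So $\operatorname{Ext}^i_H(k,H)\cong\operatorname{Ext}^{i-1}_{\bar H}(k,\bar H)$.
* If the annihilator of $x$ is $xH$, use the periodic resolution of $\bar H$. It shows that $\operatorname{Ext}^*_H(\bar H,H)=xH\cong\bar H$ lies in cohomological degree $0$. So $\operatorname{Ext}^i_H(k,H)\cong\operatorname{Ext}^{i}_{\bar H}(k,\bar H)$.

Both isomorphisms are right $H$-linear.

*The case $k=\mathbb Q$.* Write $H=UL$ and $K=U\mathfrak a$. The ideal $\mathfrak a$ is generated by finitely many elements of $N(H)$, so it is finite-dimensional. Take $P=K$ and $r=\dim\mathfrak a_{\rm even}$. The Poincaré–Birkhoff–Witt theorem gives (i).

A nonzero element $x$ of top degree in $\mathfrak a$ is central in $L$. If $|x|$ is even, the first case above applies. If $|x|$ is odd, then $x^2=0$ and $H$ is free over $\Lambda(x)$, so the second case applies. Since $H/xH=U(L/kx)$, induction on $\dim\mathfrak a$ proves (ii).

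*The case $k=\mathbb F_p$.* Let the generating subcoalgebra $C$ lie in degrees at most $n$. Then $\operatorname{ad}(H(n)^+)C$ lies in $C$ and has degree greater than $n$, so it is zero. Thus $H(n)$ centralizes $K$.

Put $A=K\cap H(n)$, the Hopf kernel of $K\to H/\!/H(n)$. It is normal in $H$ and central in $K$, and $K$ is a finite $A$-module. By the Artin–Tate lemma, $A$ is finitely generated. By Borel's theorem,
$$A\cong k[w_1,\dots,w_r]\otimes A'$$
as an algebra, with $A'$ finite-dimensional.

For a large power $q$ of $p$, the $q$-th powers in $A$ form the subalgebra $P=k[w_1^q,\dots,w_r^q]$. This is a Hopf subalgebra because Frobenius commutes with $\Delta$. As $K$ is finite and free over $P$, (i) holds.

The adjoint action of $H$ on $A$ factors through the finite-dimensional algebra $E=H/\!/H(n)$. It is therefore given by a map of commutative algebras $\theta:A\to A\otimes E^\vee$, with
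$$\theta(a)-a\otimes1\in A\otimes(E^\vee)^+.$$
Take $q$ larger than the top degree of $E$. Then $\theta(a^q)=a^q\otimes1$. So $P$ is central in $H$, which proves (iii).

Finally, $H$ is $P$-free, so $w_1^q,\dots,w_r^q$ is a central regular sequence. Applying the first case above $r$ times proves (ii). ∎

**Proposition 4.5.** *If $H$ is admissible and has finite depth, then $N(H)$ is small.*

*Proof.* By Lemma 4.1, $N=N(H)$ is an increasing union of small subalgebras $K_n$. The numbers $r(K_n)$ are nondecreasing by 4.4(i), and they are at most $\operatorname{depth}H$ by 4.4(ii). Discarding initial terms, assume that they are constant.

Choose $P\subset K_1$ as in Proposition 4.4. The Hilbert series of $K_n$ and of $P$ have poles of the same order at $t=1$. Their ratio is the Hilbert series of $K_n/\!/P$, and it stays bounded as $t\to1^-$. So each $K_n/\!/P$ is finite-dimensional.

The union $N/\!/P$ is normal in $H/\!/P$, which has finite depth by 4.4(ii). By Lemma 4.2, $N/\!/P$ is finite-dimensional. Hence $N$ is a finite $P$-module, and $N=K_n$ for large $n$. ∎

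## 5. Proof of Theorem 2

The drop by two comes from an analogue, for Hopf algebras, of the fact that a two-ended group is virtually cyclic.

**Proposition 5.1.** *Let $Q$ be admissible. If $\operatorname{Ext}^1_Q(k,Q)$ contains a nonzero invariant element, then the numbers $\dim Q_i$ are bounded.*

*Proof.* The group $\operatorname{Ext}^1_Q(k,Q)$ consists of the left-linear maps $Q^+\to Q$, modulo the maps $x\mapsto xc$ with $c\in Q$. Represent a nonzero homogeneous invariant class by a map $f$ of degree $m$. After a sign twist, we may assume that $f(ax)=af(x)$.

Invariance means that for each homogeneous $y\in Q^+$ there is a homogeneous $\lambda(y)\in Q$ such that
$$f(x)\,y=x\,\lambda(y)\qquad\text{for all }x\in Q^+.\tag{4}$$

*The case $k=\mathbb Q$.* Write $Q=UL$. If $L_{\rm even}=0$, then $Q$ is an exterior algebra, and it is finite-dimensional by Lemma 4.2.

Otherwise choose a nonzero homogeneous $y\in L_{\rm even}$. Then $Q$ is free over $k[y]$. If $\lambda(y)=cy$ for some $c$, cancelling $y$ in (4) gives $f(x)=xc$. This is impossible because the class of $f$ is nonzero.

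So $\lambda(y)$ is nonzero in $Q/Qy$, and it is invariant there by (4). By Lemma 4.1(b), $Q$ is a finite free $k[y]$-module. The conclusion follows.

*The case $k=\mathbb F_p$.* For each $l$, consider the set of $c\in Q_m$ such that $f(x)=xc$ whenever $0<|x|\le l$. These sets are decreasing affine subspaces of a finite-dimensional space, and their intersection is empty. So one of them is empty. Fix such an $l$, take $n\ge l+|m|$, and put
$$K=Q(n),\qquad E=Q/\!/K,$$
as in (3). Let $\bar f:Q^+\to E$ be the reduction of $f$.

We claim that $\bar f(K^+)\ne0$. Otherwise $\bar f$ kills $QK^+$ and induces an $E$-linear map $E^+\to E$. By self-injectivity, this map is right multiplication by an element of $E_m$. By (3), there is then $c\in Q_m$ with $f(x)=xc$ for $0<|x|\le l$. This contradicts the choice of $l$.

Choose a homogeneous $u\in K^+$ such that $v=f(u)$ has nonzero image $\bar v$ in $E$. By (4),
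$$vy=u\lambda(y)\qquad(y\in Q^+).\tag{5}$$
Thus $\bar vE^+=0$. So $\bar v$ spans the top-degree part of $E$, say in degree $t$. Freeness over $K$ gives
$$Q=Q'\oplus vK,\qquad Q'=Q_{<t}K.$$

For $h\in K$ and homogeneous $a\in Q$, we have $ha=\sum a'\,\operatorname{ad}(\chi(a''))h$. Since $K$ is normal, this gives
$$ha\equiv\pm ah\pmod{Q_{<|a|}K}.$$
Hence $KQ'\subset Q'$ and $uv\equiv\pm vu\pmod{Q'}$.

Now let $y\in K^+$ be homogeneous. Write $\lambda(y)\equiv vh\pmod{Q'}$ with $h\in K$. Equation (5) becomes $vy\equiv\pm vuh\pmod{Q'}$, so $y=\pm uh$.

Therefore $K^+=uK$, and $K$ is spanned by the powers of $u$. Since $Q\cong E\otimes K$ as graded vector spaces, the numbers $\dim Q_i$ are bounded. ∎

*Proof of Theorem 2.* By 3.1, 4.3 and 4.5, the subalgebra $N=N(G)$ is small. Take $P\subset N$ and $r$ as in Proposition 4.4, and put $Q=G/\!/P$. Then
$$s_Z(n)\le s_N(n)\asymp n^r,\qquad r+\operatorname{depth}Q=\operatorname{depth}G\le e.$$
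This proves the first bound.

Suppose that $M$ is not $k$-elliptic. Since $G\cong Q\otimes P$ as graded vector spaces, the numbers $\dim Q_i$ are unbounded. Lemma 4.1(b), with $K=k$, gives $\operatorname{depth}Q\ge1$. Hence $r\le e-1$.

If $r=e-1$, then $\operatorname{depth}G=e$. By 3.1 and 4.4(ii), $\operatorname{Ext}^1_Q(k,Q)$ then has a nonzero invariant element. This contradicts Proposition 5.1. Therefore $r\le e-2$.

For sharpness, let $T=(S^3)^m$ and $W=(S^3\times S^3)\#(S^3\times S^3)$. The manifolds $T$ and $T\times W$ are 2-connected, so their category is at most $d/3$. Their cup length equals $d/3$. Thus
$$e_k(T)=m,\qquad e_k(T\times W)=m+2.$$
The second manifold is not $k$-elliptic, since it has $S^3\vee S^3$ as a homotopy retract.

Let $M$ be either manifold. The group $T$ acts on $M$, which gives a map
$$M\times\Omega T\to LM,\qquad (x,\omega)\mapsto(t\mapsto\omega(t)x).$$
The morphism $I$ sends the image of $[M]\times\xi$ to $\pm\xi\in H_*(\Omega T)\subset G$. So $\operatorname{Im}I$ contains $H_*(\Omega T)$, a polynomial algebra on $m$ generators. Both exponents are therefore attained. ∎

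## 6. Proof of Theorem 3

Keep $N$, $P$ and $r$ from the preceding proof, which establishes the bounds in (a). Write $P=k[x_1,\dots,x_r]$. We have $P\subset Z\subset N$, and $N$ is a finite $P$-module. Hence $Z$ is a finite $P$-module.

Let $\pi:N\to E=N/\!/P$ be the projection, and let $q_0>1$ be a power of $p$ larger than the top degree of $E$. Let $z\in Z$ be homogeneous, of even degree if $p$ is odd. Then
$$(1\otimes\pi)\Delta z=z\otimes1+\eta,\qquad \eta\in N\otimes E^+.$$
The two summands commute because $z$ is central, and $\eta^{q_0}=0$. Hence $(1\otimes\pi)\Delta(z^{q_0})=z^{q_0}\otimes1$. This says that $z^{q_0}$ lies in the Hopf kernel $P$. For odd $p$, central elements of odd degree square to zero. Since Frobenius is additive on $Z$, we obtain
$$z^{q_0}\in P\qquad\text{for all }z\in Z.\tag{6}$$

By [JM, Lemma 2.3], there is a power $q_1$ of $p$ such that every $x_i^{q_1}$ lies in $\operatorname{Im}I$. The reason is that $I$ is the edge map of the multiplicative spectral sequence of [CJY]. That spectral sequence has no differentials after page $d$, and a derivation kills the $p$-th power of a central element.

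Choose homogeneous $y_i\in\mathbb H$ with $I(y_i)=x_i^{q_1}$. They generate a polynomial algebra $S$, which $I$ maps isomorphically onto $k[x_1^{q_1},\dots,x_r^{q_1}]$. This proves (b).

Let $a\in\mathbb H$. By (6), $I(a)^{q_0q_1}=I(s)$ for some $s\in S$. Choose a power $q_2>e$ of $p$. By Theorem 1(a),
$$0=(a^{q_0q_1}-s)^{q_2}=a^{q_0q_1q_2}-s^{q_2}.$$
This proves (c), with $q=q_0q_1q_2$.

Both $\operatorname{Im}I$ and $Z$ contain $I(S)$ and are finite modules over it. This gives their finite generation and growth. Since $\ker I$ is nilpotent, $\mathbb H_{\rm red}$ is a quotient of $\operatorname{Im}I$, so it is finitely generated.

The ring map $a\mapsto a^q$ embeds $\mathbb H_{\rm red}$ in $S$, so $\mathbb H_{\rm red}$ is a domain. Its composites with the inclusion $S\to\mathbb H_{\rm red}$ are powers of Frobenius. Hence that inclusion induces a homeomorphism of spectra. ∎

## 7. Proof of Theorem 1(b)

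Let $\pi=\pi_1M$, and let $G^\circ$ be the homology of the identity component of $\Omega M$. Then
$$G=G^\circ\rtimes\pi=\bigoplus_{g\in\pi}G^\circ g,$$
and this is a direct sum of coalgebras.

The subcoalgebra $N=N(G)$ is the sum of its intersections with these summands. A nonzero graded subcoalgebra of $G^\circ g$ contains $g$. Therefore
$$N=N^\circ\rtimes\pi',\qquad N^\circ=N\cap G^\circ,\quad \pi'=N\cap\pi.$$
Elements of $\pi'$ have finite conjugacy classes in $\pi$.

Fix a finite subset of $Z$. It lies in the span of $N^\circ T$ for some finite set $T\subset\pi'$ closed under inversion and under conjugation by $\pi$. The finite-dimensional space $\operatorname{ad}(G)T$ lies in the same span.

By Lemma 4.1, there is a finite-dimensional $\operatorname{ad}(G)$-stable graded subcoalgebra $C\subset N^\circ$ such that the span of $CT$ contains both the given subset and $\operatorname{ad}(G)T$. Let $K$ be the algebra generated by $C$, and let $\Gamma$ be the group generated by $T$. Then $D=K\rtimes\Gamma$ is a normal Hopf subalgebra of $G$ containing the given subset. Moreover $G$ is $D$-free, since $G^\circ$ is $K$-free.

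By Lemma 4.3, $K$ is admissible, and it is small in itself. By Proposition 4.4, it is Noetherian, and for some $r$ we have
$$s_K(n)\asymp n^r,\qquad \operatorname{depth}K\ge r.$$
The group $\Gamma$ is finitely generated with finite conjugacy classes, so its centre has finite index. Hence it contains some $\mathbb Z^b$ with finite index.

The action of $\Gamma$ on $K$ preserves degrees. Filtering $D$ by degree in $K$ and word length in $\Gamma$ therefore gives
$$\operatorname{GKdim}D\le r+b.$$

Since $K$ is Noetherian, $\operatorname{Ext}^j_K(k,-)$ commutes with direct sums. As $G$ is $K$-free, it follows that
$$\operatorname{Ext}^j_K(k,G)=\bigoplus_{g\in\pi}\operatorname{Ext}^j_K(k,G^\circ g)$$
vanishes for $j<r$. For every $j$ it is a free $k\Gamma$-module, because $\Gamma$ permutes the summands freely.

By Shapiro's lemma for $\mathbb Z^b\subset\Gamma$, the cohomology of $\Gamma$ with free coefficients vanishes below degree $b$. Applying (2) to $K\subset D$ gives $\operatorname{Ext}^i_D(k,G)=0$ for $i<r+b$. Applying (2) to $D\subset G$, and then Proposition 3.1, gives
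$$r+b\le\operatorname{depth}G\le e.$$

Hence $\operatorname{GKdim}Z\le e$. The commutative algebra $\mathbb H_{\rm red}$ is a quotient of $\operatorname{Im}I\subset Z$, so any $e+1$ of its elements are algebraically dependent. Its Krull dimension is therefore at most $e$. ∎

## 8. Proof of Theorem 4

We realize a counterexample to Hilbert's fourteenth problem as $\operatorname{Im}I$. The passage from such counterexamples to centres of enveloping algebras is classical; see [Di].

Let $J=\{-1,0,1\}^2$, with elements $j=(j_1,j_2)$. Put
$$\mathfrak a=\Bigl\{t\in\mathbb Q^J:\ \sum_j t_j=\sum_j j_1t_j=\sum_j j_2t_j=0\Bigr\},$$
a space of dimension $6$. Let $t\in\mathfrak a$ act on $\mathbb Q[x_j,y_j:j\in J]$ by $x_j\mapsto x_j$ and $y_j\mapsto y_j+t_jx_j$. Totaro [Tot], building on work of Nagata and Mukai, proved that the invariant ring $\mathbb Q[x,y]^{\mathfrak a}$ of this action is not finitely generated.

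**The Lie algebra.** Define
$$\mathfrak n=\mathfrak a\oplus\langle y_j\rangle\oplus\langle x_j\rangle,\qquad [t,y_j]=t_jx_j,$$
with all other brackets of basis elements zero, apart from those forced by antisymmetry. Place $\mathfrak a$ and the $y_j$ in degree $2$, and the $x_j$ in degree $4$.

Filter $U\mathfrak n\cong\mathbb Q[x,y]\otimes\operatorname{Sym}(\mathfrak a)$ by order in $\mathfrak a$. Suppose that $z$ has order $m>0$ and leading symbol $\sigma$. The symbol of order $m-1$ of $[z,y_j]$ is $x_j\partial_j\sigma$, where $\partial_j$ is the derivation of $\operatorname{Sym}(\mathfrak a)$ extending $t\mapsto t_j$.

The functionals $t\mapsto t_j$ span $\mathfrak a^*$. So some $\partial_j\sigma$ is nonzero, and $z$ is not central. It follows that
$$Z(U\mathfrak n)=\mathbb Q[x,y]^{\mathfrak a}.\tag{7}$$

**The manifold.** Choose a basis $(c_{lj})_{j\in J}$, $1\le l\le6$, of $\mathfrak a$ with integer entries. Put $B=(S^3)^6\times(S^3)^J$. For each $j$, compose the map
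$$B\to S^3\times S^3,\qquad (g,h)\mapsto\bigl(g_1^{c_{1j}}\cdots g_6^{c_{6j}},\,h_j\bigr),$$
with a smooth map of degree one to $S^6$. Pull back the unit tangent bundle of $S^6$ along this composite.

Let $M$ be the fibre product over $B$ of these nine $S^5$-bundles. It is a closed 2-connected manifold of dimension $45+45=90$.

Let $\alpha_l,\beta_j$ be the standard generators of $H^3(B)$. The $j$-th Euler class is $2\sum_lc_{lj}\alpha_l\beta_j$. After rescaling, the Sullivan model of $M$ is therefore
$$A=\Lambda(\alpha_l,\beta_j,\gamma_j),\qquad d\gamma_j=\sum_lc_{lj}\alpha_l\beta_j.$$
This finite-dimensional algebra is the Chevalley–Eilenberg algebra of $\mathfrak n$. So there is a surjective quasi-isomorphism from the cobar construction $\Omega A^\vee$ to $U\mathfrak n$. In particular $G\cong U\mathfrak n$, and $M$ is rationally elliptic.

**The image of $I$.** By [FTV, 4.7 and Theorem 4.8], $I$ is induced by the augmentation $(A\otimes\Omega A^\vee,D)\to\Omega A^\vee$. Here $D$ is the derivation with
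$$D(a\otimes1)=da\otimes1,\qquad D(1\otimes b)=1\otimes db+\sum_i\pm\, a_i\otimes[w_i,b],$$
where $(a_i)$ is a basis of $A^+$ and the $w_i$ are the corresponding cobar generators.

Filtering by degree in $A$ shows that we may replace $\Omega A^\vee$ by $U\mathfrak n$ in this model. Then $1\otimes z$ is a cycle for every central $z\in U\mathfrak n$. Hence $\operatorname{Im}I=Z(U\mathfrak n)$, as also follows from [BG].

By (7), this algebra is a domain which is not finitely generated. Since $\ker I$ is nilpotent, it is isomorphic to $\mathbb H_{\rm red}$. ∎

By Theorem 3, the same manifold has finitely generated $\mathbb H_{\rm red}$ over every field of positive characteristic.
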